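# Finite-dimensional irreducible representations of the elliptic quantum group of $\mathfrak{sl}_n$ for every value of $\hbar$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konno classified the finite-dimensional irreducible pseudo-highest weight representations of the elliptic quantum group of $\mathfrak{sl}_2$ by elliptic Drinfeld polynomials. His theorem and its later extensions assume that the deformation parameter $\hbar$ is generic, or at least not a torsion point, and that the highest weight does not depend on the dynamical variable. We remove both assumptions for every $\mathfrak{sl}_n$. At torsion points the Drinfeld polynomial criterion is false, and a quasi-periodicity condition replaces it. For $\mathfrak{sl}_2$ at torsion points we also prove a tensor product factorization, a dimension formula, and an irreducibility criterion for any product of evaluation modules.

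## 1. Setting and results

### 1.1 Representations

Let $\Lambda=\mathbb Z+\tau\mathbb Z$ with $\operatorname{Im}\tau>0$. Let $\theta$ be the odd Jacobi theta function. It has simple zeros on $\Lambda$, and
$$\theta(z+1)=-\theta(z),\qquad \theta(z+\tau)=-e^{-\pi\mathbf i\tau-2\pi\mathbf iz}\theta(z).$$
Fix any $\hbar\in\mathbb C\setminus\Lambda$, and let $N\in\{2,3,\dots,\infty\}$ be its order in $\mathbb C/\Lambda$.

Let $n\ge2$ and $\mathfrak h=\mathbb C^n/\mathbb C(1,\dots,1)$. Write $\epsilon_i$ for the standard basis vectors and their images, $x_{ij}=x_i-x_j$, and $Q_+=\sum_i\mathbb Z_{\ge0}(\epsilon_i-\epsilon_{i+1})$. Let $\mathbb M$ be the field of meromorphic functions of $x\in\mathfrak h$, with automorphisms $(\sigma_jg)(x)=g(x+\hbar\epsilon_j)$.

Put $\phi(u,s)=\theta(u+s)/\theta(s)$. Set $a_{ii}=1$, $b_{ii}=0$, and for $i\ne k$,
$$b_{ik}(u;x)=\frac{\theta(\hbar)\phi(u,x_{ik})}{\theta(u+\hbar)},\qquad 
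a_{ik}(u;x)=\frac{\theta(u)}{\theta(u+\hbar)}\cdot\begin{cases}\phi(\hbar,x_{ik})\phi(-\hbar,x_{ik})&i<k,\\ 1&i>k.\end{cases}$$

A *representation* is an $\mathbb M$-vector space $V=\bigoplus_{\nu\in\mathfrak h}V[\nu]$ with finite-dimensional weight spaces, together with $\sigma_j$-semilinear maps
$$L_{ij}(z):V[\nu]\to V[\nu+\epsilon_j-\epsilon_i].$$
Their matrices must be meromorphic in $(z,x)$ and satisfy, with $u=z-w$,
$$\begin{aligned}&a_{ik}(u;y)L_{ij}(z)L_{kl}(w)+b_{ik}(u;y)L_{kj}(z)L_{il}(w)\\&\qquad=a_{jl}(u;x)L_{kl}(w)L_{ij}(z)+b_{lj}(u;x)L_{kj}(w)L_{il}(z).\end{aligned}\tag{R}$$
Here $y=x+\hbar\nu$, where $\nu$ is the weight of the vector that the coefficient multiplies.

Dimensions, subrepresentations and morphisms are taken over $\mathbb M$. On each weight space, $L_{ij}(z)$ is defined for $z$ outside a discrete set. A graded subspace that is stable for a dense set of $z$ is stable wherever the operators are defined.

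The Hopf algebroid coproduct [EV, K] gives tensor products:
$$g(x)v\otimes w=v\otimes g(x+\hbar\operatorname{wt}w)w,\qquad L_{ij}(v\otimes w)=\sum_kL_{ik}v\otimes L_{kj}w.$$

For $n=2$, (R) is Konno's level-zero relation [K, Appendix A], under $[u]\mapsto\theta(\hbar u)$, $r=1/\hbar$ and $P=x_{12}/\hbar$. In particular, rational $r$ gives torsion $\hbar$. For general $n$, (R) is gauge equivalent to Felder's relation (§3.1). This meromorphic category is the one used in [FZ, Z]. Konno also normalizes the central quantum determinant, which we do not require.

### 1.2 Tops

We say that $V$ has *top weight* $\mu$ if $V[\mu]\neq0$ and all weights lie in $\mu-Q_+$. The operators $K_i(z)=L_{ii}(z)|_{V[\mu]}$ then commute (§2), and $(\mu,V[\mu])$ is the *top* of $V$.

An irreducible $V$ is *nondegenerate* if no $K_i(z)$ vanishes identically. This is automatic in [K], where the Cartan half current is invertible, and it is assumed in [FV, FZ, Z].

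A *diagonal module* is a finite-dimensional $\mathbb M$-space $U\ne0$ with $\sigma_i$-semilinear operators $K_i(z)$ such that $K_i(z)K_j(w)=K_j(w)K_i(z)$. Their matrices must be meromorphic in $(z,x)$, with determinants not identically zero.

A diagonal module is *scalar* if $U=\mathbb M$ and $K_i(z)=A_i(z)\sigma_i$, where the $A_i$ depend only on $z$. We then write $A$ for $U$. Scalar tops are the usual (pseudo-)highest weights; compare [K, Theorem 4.8].

For any $U$, choose $z_0$ such that all $T_i=K_i(z_0)$ are invertible. The operators $F_i(z)=K_i(z)T_i^{-1}$ are $\mathbb M$-linear. Write $F_i(z;x)$ for their matrices in a fixed basis. *Very general* will mean outside a countable union of proper analytic subsets.

If $U$ is simple and $\xi\in\mathfrak h$ is very general, the matrices $F_i(z;\xi)$ are simultaneously diagonalizable (Lemma 6). Their diagonal entries form scalar diagonal modules $A^1,\dots,A^{\dim U}$, which we call the *branches* of $U$ at $\xi$.

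### 1.3 Previous results

- Konno [K, Theorem 4.11] proved the Drinfeld polynomial criterion for $n=2$, generic parameters and scalar tops. He also analysed products of two evaluation modules. A similar result on such products was stated by Felder and Varchenko [FV].
- Cavalli [C] and Tarasov–Varchenko [TV] developed highest weight theory for general $n$.
- Felder–Zhang [FZ] and Zhang [Z] classified the simple objects of a category $\mathcal O$. They assume $N=\infty$ and that the Cartan currents are triangular with $x$-independent diagonal.
- Gautam and Toledano Laredo [GTL] obtained the classification for all symmetrizable types. They assume $N=\infty$ and that the Cartan currents are independent of $x$.
- Konno and Motegi [KM] treated $U_{q,p}(\widehat{\mathfrak{gl}}_n)$ for generic $p$.

Felder and Varchenko [FV] indicated some special features of the torsion case, and noted that an evaluation point may depend periodically on $x$. To my knowledge, no classification was known at torsion points, or for arbitrary tops, even for $n=2$.

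### 1.4 New results

**Theorem A.** *Let $n\ge2$ and let $\hbar\notin\Lambda$ be arbitrary.*

1. *Every finite-dimensional irreducible representation has a top weight. A nondegenerate irreducible representation with a top weight is determined by its top $(\mu,U)$, and $U$ is a simple diagonal module. Denote this representation by $L(\mu,U)$.*

2. *Let $\mu\in\mathfrak h$ and let $U$ be a simple diagonal module. Then $L(\mu,U)$ exists if and only if the operators $\Phi_r(z)=K_r(z)K_{r+1}(z)^{-1}$, for $1\le r<n$, satisfy*
$$\Phi_r(z+1)=\Phi_r(z),\qquad \Phi_r(z+\tau)=e^{-2\pi\mathbf i\hbar\mu_{r,r+1}}\Phi_r(z).\tag{QP}$$

3. *If $N<\infty$, every $L(\mu,U)$ is finite-dimensional.*

4. *Let $N=\infty$, and let $A^a$ be the branches of $U$ at a very general point. Then*
$$\dim L(\mu,U)[\nu]=\sum_a\dim L(\mu,A^a)[\nu]\qquad(\nu\in\mathfrak h).$$
*The representation $L(\mu,U)$ is finite-dimensional if and only if every branch $A$ satisfies the following condition.*

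   **(D)** *For each $r$, the function $A_r/A_{r+1}$ has the same divisor as $P_r(z+\hbar)/P_r(z)$, for some finite product $P_r(z)=\prod_t\theta(z+\beta_t)$.*

Thus the finite-dimensional nondegenerate irreducibles are classified by the pairs $(\mu,U)$ satisfying (QP), with the extra condition (D) exactly when $N=\infty$.

For $n=2$, let $V(\alpha,\beta)=L(\mu,A)$ with $\hbar\mu_{12}=\alpha-\beta$ and $A=(\theta(z+\alpha),\theta(z+\beta))$. These are the evaluation modules. Put
$$d(\alpha,\beta)=\inf\{d\in\mathbb Z_{\ge1}:\ d\hbar\in\Lambda\ \text{ or }\ \alpha-\beta\in(d-1)\hbar+\Lambda\}\le N.$$

**Theorem B.** *Let $n=2$ and $N<\infty$.*

1. *$\dim V(\alpha,\beta)=d(\alpha,\beta)$.*
2. *Put $d_s=d(\alpha_s,\beta_s)$. The product $\bigotimes_{s=1}^kV(\alpha_s,\beta_s)$ is irreducible if and only if $d(\alpha_s,\beta_t)\ge\min(d_s,d_t)$ for all $s,t$.*
3. *Every $L(\mu,A)$ with scalar top is such a product, tensored with a one-dimensional representation. To find it, write*
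$$\frac{A_1(z)}{A_2(z)}=C\prod_{s=1}^k\frac{\theta(z+\alpha_s)}{\theta(z+\beta_s)},\qquad\sum_s(\alpha_s-\beta_s)=\hbar\mu_{12}.$$
*Pair the $\alpha$'s with the $\beta$'s by repeatedly removing a pair with minimal $d(\alpha,\beta)$. These pairs give the factors, and $\dim L(\mu,A)=\prod_sd_s$.*

The previously known case of Theorem A is $N=\infty$ with $U$ scalar. The new statements are Theorem A for $N<\infty$, Theorem A for arbitrary tops, and Theorem B. Section 6 shows that each removed hypothesis excluded actual representations.

We treat type A only, whereas [GTL] covers all types under its two hypotheses. As in [K], weights lie in $\mathfrak h$, so cyclic modules graded only modulo $N$ are not considered.

Three ideas are borrowed. The operator in §3 is a version of Hasegawa's factorized $L$-operator [H]. The argument in §4 adapts Tarasov's argument [T1], as presented in [Mo, §3.3]. The matrix in §5 is a form of the Shapovalov pairing. For the trigonometric theory at roots of unity, see [T2, BK].

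## 2. Words and tops

A *word* is a product $W=L_{i_1j_1}(z_1)\cdots L_{i_kj_k}(z_k)$ with independent variables $z_t$. Its *row indices* are the $i_t$, its *column indices* are the $j_t$, and its weight is $\sum_t(\epsilon_{j_t}-\epsilon_{i_t})$.

Solving (R) for the first term on either side gives two exchange rules.

- **Row rule.** A product with row indices $(i,k)$ is a combination of products with row indices $(k,i)$.
- **Column rule.** A product with column indices $(l,j)$ is a combination of products with column indices $(j,l)$.

Both rules preserve the multisets of row indices, column indices and variables.

**Lemma 1.** *If $v\in V[\mu]$ is killed by all $L_{ij}(z)$ with $i>j$, then the subrepresentation generated by $v$ has its weights in $\mu-Q_+$.*

*Proof.* Fix $r$. Let $V^{(r)}$ be the space of vectors killed by all $L_{kl}(z)$ with $k>r\ge l$. It contains $v$. By the column rule, it is stable under $L_{ij}(z)$ for $i,j>r$.

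We claim that a word with more row indices $>r$ than column indices $>r$ kills $V^{(r)}$. By the row rule, we may assume that its last factor has row index $>r$. If the column index of that factor is $\le r$, it kills $V^{(r)}$. Otherwise it preserves $V^{(r)}$, and we use induction on the length.

The weight of a word is $-\sum_rm_r(\epsilon_r-\epsilon_{r+1})$, where $m_r=\#\{t:j_t>r\}-\#\{t:i_t>r\}$. So a word that does not kill $v$ has all $m_r\ge0$. ∎

Suppose $V$ has top weight $\mu$. Then $L_{ik}$ kills $V[\mu]$ for $i>k$. Relation (R) with $i=j>k=l$ gives $K_i(z)K_k(w)=K_k(w)K_i(z)$. Taking all four indices equal gives the case $i=k$.

For a word $W$ put
$$\chi_m(W)=\exp\Big(2\pi\mathbf i\sum_tz_t(\delta_{j_tm}-\delta_{i_tm})\Big).$$

**Lemma 2.** *Fix $\mu$ and a word $W$ of weight zero. There are meromorphic functions $C_{W,s}(z_1,\dots,z_k;x)$, indexed by the rearrangements $s$ of the column indices, such that*
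$$W|_{V[\mu]}=\sum_sC_{W,s}\,K_{s_1}(z_1)\cdots K_{s_k}(z_k)\tag{1}$$
*in every representation with top weight $\mu$. Moreover:*

(a) *$C_{W,s}$ is an entire function divided by a product of factors $\theta(z_p-z_q)$ and $\theta(x_{ij}+c)$, with $p\neq q$, $i\ne j$ and $c$ constant.*

(b) *$C_{W,s}$ is invariant under $x\mapsto x+\epsilon_m$, and is multiplied by $\chi_m(W)$ under $x\mapsto x+\tau\epsilon_m$.*

*Proof.* Use the row rule to move the largest row index $i$ to the last position. The row and column multisets agree, so the last factor is $L_{ij}$ with $j\le i$. If $j<i$, the term vanishes on $V[\mu]$. If $j=i$, the factor acts as $K_i$, and the rest is a shorter word of weight zero. Induction gives (1).

The coefficients in the row rule are
$$\frac{a_{jl}(u;x)}{a_{ik}(u;y)},\qquad\frac{b_{lj}(u;x)}{a_{ik}(u;y)},\qquad-\frac{b_{ik}(u;y)}{a_{ik}(u;y)}\qquad(i\ne k).$$
Moving them to the left of a word only shifts $x$ by constants. This gives (a).

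The functions $a_{ik}$ are elliptic in each $x_m$. The function $b_{ik}$ is $1$-periodic in $x_m$ and has $\tau$-multiplier $e^{-2\pi\mathbf iu(\delta_{im}-\delta_{km})}$. Hence, when the row rule is applied to $W$, the coefficient of a resulting word $W'$ has multiplier $\chi_m(W)/\chi_m(W')$. Diagonal factors do not contribute to $\chi_m$. This gives (b). ∎

**Proof of Theorem A(1).** In a finite-dimensional irreducible representation, choose a weight that is maximal for the order defined by $Q_+$. By Lemma 1, it is a top weight.

Let $V$ have top weight $\mu$, and let $U'\subset V[\mu]$ be a subspace stable under the $K_i$. By (1), the subrepresentation generated by $U'$ has $\mu$-weight space $U'$. So the top of an irreducible $V$ is simple. The kernel of each $K_i(z)$ is stable, so each $K_i(z)$ is zero or invertible. If $V$ is nondegenerate, its top is therefore a simple diagonal module.

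A representation generated by a simple top has a unique maximal proper subrepresentation, namely the sum of all subrepresentations with zero $\mu$-weight space. Suppose $V$ and $V'$ are irreducible with isomorphic tops. The graph of the isomorphism generates a subrepresentation of $V\oplus V'$ that surjects onto both. Hence $V\cong V'$. ∎

The same argument shows that **any representation with simple top $(\mu,U)$ has $L(\mu,U)$ as a subquotient.**

**Necessity of (QP).** Take $(i,j,k,l)=(r+1,r,r,r+1)$ in (R). On $V[\mu]$ we obtain
$$\frac{\theta(u)}{\theta(\hbar)}L_{r+1,r}(z)L_{r,r+1}(w)=\phi(u,x_{r+1,r})K_r(w)K_{r+1}(z)-\phi(u,y_{r+1,r})K_r(z)K_{r+1}(w).$$
The entries of $L_{r+1,r}(z)L_{r,r+1}(w)$ are finite sums of products $f(z,x)g(w,x)$. Such sums have no pole along $z-w=1$ or $z-w=\tau$. So the left side vanishes on these hyperplanes. Now use
$$\phi(1,s)=-1,\qquad\phi(\tau,s)=-e^{-\pi\mathbf i\tau-2\pi\mathbf is},\qquad y_{r+1,r}=x_{r+1,r}-\hbar\mu_{r,r+1}.$$
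The two resulting identities are (QP). ∎

## 3. Construction for scalar tops

### 3.1 Gauge and twist

Put $p_i(x)=\prod_{k<i}\theta(x_{ik})$ and $\tilde L_{ij}=p_i(y)p_j(x)^{-1}L_{ij}$. This substitution leaves the $b$'s in (R) unchanged, and multiplies $a_{ik}$ by $p_k\sigma_k(p_i)/\big(p_i\sigma_i(p_k)\big)$. So (R) is equivalent to the same relation for $\tilde L$, with $a_{ik}$ replaced by
$$\tilde a_{ik}(u;x)=\frac{\theta(u)\phi(-\hbar,x_{ik})}{\theta(u+\hbar)}\qquad(i\ne k).$$
This is Felder's relation. It is invariant under simultaneous permutation of the indices, the coordinates of $x$, and the coordinates of the weights.

We also use a *twist*. Suppose the top is spanned by $v$, and $K_j(z)v=A_j(z)c_j(x)v$ with $c_j\in\mathbb M^\times$. Commutativity gives $c_j\sigma_j(c_l)=c_l\sigma_l(c_j)$. Replacing $L_{ij}$ by $c_j^{-1}L_{ij}$ therefore multiplies all four terms of (R) by the same factor. The result is a representation with the same weights and subrepresentations, and with scalar top $A$.

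### 3.2 Oscillator representations

For $x,y\in\mathbb C^n$ put $s_{ij}=y_i-x_j$ and
$$\ell_{ij}(z;x,y)=\theta(z+s_{ij})\prod_{m\ne j}\frac{\theta(s_{im})}{\theta(x_{jm})}.$$

**Lemma 3.** *Let $\nu^0\in\mathbb C^n$ and $\gamma\in\mathbb C$. Take basis vectors $e_\nu$ of weight $\nu=\nu^0+\eta$, where $\eta\in\mathbb Z^n$ and $\sum_i\eta_i=0$. Then*
$$\tilde L_{ij}(z)e_\nu=\ell_{ij}(z+\gamma;x,x+\hbar\nu')\,e_{\nu'},\qquad\nu'=\nu+\epsilon_j-\epsilon_i,$$
*defines a representation.*

*Proof.* We may take $\gamma=0$. A theta function of order two that vanishes at two incongruent points is zero, unless their sum is the prescribed sum of its zeros modulo $\Lambda$. Checking at $c=0$ and $c=-u$ therefore proves Weierstrass's identity
$$\begin{aligned}\theta(t)\theta(u+v)\theta(c+u)\theta(c+t+v)={}&\theta(u)\theta(t+v)\theta(c+t)\theta(c+u+v)\\&+\theta(v)\theta(t-u)\theta(c)\theta(c+u+t+v).\end{aligned}\tag{2}$$

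The matrix coefficient of $\tilde L_{ij}(z)\tilde L_{kl}(w)$ is
$$\ell_{ij}(z;x,y)\,\ell_{kl}(w;x+\hbar\epsilon_j,y+\hbar\epsilon_i).\tag{3}$$
We verify Felder's relation with $x,y,\hbar$ as independent variables. Put $h_j=\prod_{m\ne j}\theta(x_{jm})^{-1}$ and $H_{jl}=h_j\sigma_j(h_l)$. For $j\ne l$ we have $H_{lj}/H_{jl}=\theta(x_{jl}+\hbar)/\theta(x_{jl}-\hbar)$. In each case below we drop factors common to all terms of the relation.

*Case $i=k$, $j=l$.* Here (3) is $\theta(z+s_{ij})\theta(w+s_{ij})$, which is symmetric in $z$ and $w$.

*Case $i=k$, $j\ne l$.* Here (3) is $\theta(z+s_{ij})\theta(w+s_{il}+\hbar)H_{jl}$. The relation becomes (2) with $t=x_{jl}$, $v=\hbar$, $c=w+s_{ij}$.

*Case $i\ne k$, $j=l$.* Here (3) is $\theta(z+s_{ij})\theta(w+s_{kj}-\hbar)$. The relation becomes (2) with $t=-\hbar$, $v=y_{ik}$, $c=w+s_{kj}$.

*Case $i\ne k$, $j\ne l$.* Here (3) is $\phi(z,s_{ij})\phi(w,s_{kl})\phi(-\hbar,s_{kj})H_{jl}$. With $t=x_{jl}$ and $v=y_{ik}$, the relation reads
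$$\begin{aligned}&\theta(u)\phi(z,s_{ij})\phi(w,s_{kl})\big[\phi(-\hbar,v)\phi(-\hbar,s_{kj})-\phi(\hbar,t)\phi(-\hbar,s_{il})\big]\\&\quad=\theta(\hbar)\phi(-\hbar,s_{ij})\big[\phi(u,-t)\phi(w,s_{kj})\phi(z,s_{il})-\phi(u,v)\phi(z,s_{kj})\phi(w,s_{il})\big].\end{aligned}$$
As a function of $\hbar$, each term is a theta function of order two whose zeros sum to $s_{ij}$. At $\hbar=0$ both sides vanish. At $\hbar=s_{kj}$, after multiplication by $\theta(t)\theta(s_{ij})\theta(s_{il})$, the equality is (2) with $c=w+s_{kj}$. ∎

Only the operators $\tilde L_{ij}$ with $j\neq i$ lower $\nu_i$, and their coefficients contain the factor $\theta(s_{ii})=\theta(\hbar\nu_i')$. Consequently:

$(*)$ If $m\in\nu_i^0+\mathbb Z$ and $\hbar m\in\Lambda$, then the $e_\nu$ with $\nu_i-m\ge1$ span a subrepresentation.

Fix $1\le r\le n$ and $\alpha,\beta\in\mathbb C$. Take $\gamma=\beta-\hbar$ and
$$\nu^0=\big(0,\dots,0,\ 1+(\alpha-\beta)/\hbar,\ 1,\dots,1\big),$$
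with the special entry in position $r$. Apply $(*)$ for each $i\ne r$, with $m=0$ and, if $N<\infty$, with $m=\pm N$. We obtain a subquotient spanned by the $e_{\nu^0+\eta}$ with
$$-N<\eta_i\le0\quad(i<r),\qquad0\le\eta_i<N\quad(i>r).\tag{4}$$
Since $\eta=\sum_{i\neq r}\eta_i(\epsilon_i-\epsilon_r)\in-Q_+$, this subquotient has top weight $\nu^0$. Its dimension is $N^{n-1}$.

For $p\in\mathbb C^n$, let $[p]$ denote the scalar top with $\mu=p/\hbar$ and $A_i(z)=\theta(z+p_i)$. On $e_{\nu^0}$, the operator $L_{ii}(z)$ acts by $\theta(z+\gamma+\hbar\nu_i^0)$ times an element of $\mathbb M^\times$. After a twist we obtain a representation $O_r(\alpha,\beta)$ with top
$$o_r(\alpha,\beta)=[\beta-\hbar,\dots,\beta-\hbar,\ \alpha,\ \beta,\dots,\beta],$$
where $\alpha$ is in position $r$.

### 3.3 All scalar tops

Suppose $(\mu,A)$ satisfies (QP), and put $c=\hbar\mu_{r,r+1}$. Then $(A_r/A_{r+1})\,\theta(z)/\theta(z+c)$ is elliptic. Factorizing it into theta functions gives
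$$\frac{A_r(z)}{A_{r+1}(z)}=C\prod_t\frac{\theta(z+\alpha_t)}{\theta(z+\beta_t)},\qquad\sum_t(\alpha_t-\beta_t)=\hbar\mu_{r,r+1}.\tag{5}$$

Condition (D) holds if and only if, for every $r$, (5) can be chosen with all $\alpha_t-\beta_t\in\mathbb Z_{\ge0}\hbar+\Lambda$. The "if" direction follows by telescoping. For the converse, divide $A_r/A_{r+1}$ by $P_r(z+\hbar)/P_r(z)$. The quotient has no zeros or poles and has constant multipliers, so its logarithmic derivative is constant. Being $1$-periodic, it equals $C'e^{-2\pi\mathbf imz}$ with $m\in\mathbb Z$. By (QP), $\omega=c-\hbar\deg P_r$ lies in $m\tau+\mathbb Z$, where $\deg P_r$ is the number of factors. Hence the quotient is proportional to $\theta(z+\omega)/\theta(z)$.

**Proposition 4.** *If a scalar top $(\mu,A)$ satisfies (QP), then $L(\mu,A)$ exists. It is finite-dimensional if $N<\infty$, and also if $N=\infty$ and (D) holds.*

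*Proof.* Under tensor product, top weights add and scalar tops multiply. For a nonzero meromorphic function $g$ and nonzero constants $c_i$, the operators $L_{ij}=\delta_{ij}c_ig(z)\sigma_i$ define a one-dimensional representation of weight zero. Write $\sim$ for equality of scalar tops up to the tops of these representations.

Put $\pi_r(\alpha,\beta)=[\alpha,\dots,\alpha,\beta,\dots,\beta]$, with $r$ entries $\alpha$. By (5), $(\mu,A)$ is, up to $\sim$, a product of tops $\pi_r(\alpha_t,\beta_t)$. So it suffices to treat $\pi_r(\alpha,\beta)$.

The tops $\pi_0$ and $\pi_n$ are trivial up to $\sim$. Comparing components gives
$$\pi_r(\alpha,\beta)\sim o_r(\alpha,\beta)\,\pi_{r-1}(\alpha,\beta-\hbar),\tag{6}$$
$$\pi_r(\alpha,\beta)\sim o_{r+1}(\beta,\alpha+\hbar)\,\pi_{r+1}(\alpha+\hbar,\beta).\tag{7}$$
By (6), $V=L(\pi_r(\alpha,\beta))$ exists. Up to a one-dimensional factor, it is a subquotient of a product $O_r\otimes\cdots\otimes O_1$. This product is finite-dimensional when $N<\infty$.

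Now let $N=\infty$ and $\alpha-\beta\in k\hbar+\Lambda$ with $k\in\mathbb Z_{\ge0}$. Write the weights of $V$ as $\mu+\eta$, with $\eta\in\mathbb Z^n$ and $\sum_i\eta_i=0$.

By $(*)$, we may replace $O_r(\alpha,\beta)$ by its subrepresentation where $\eta_r\ge-k$. Then (4) and (6) show that the weights of $V$ satisfy $\eta_r\ge-k$, and $\eta_i\ge0$ for $i>r$. Similarly, (4) and (7) show that $\eta_i\le0$ for $i\le r$. In particular, the top vector is killed by every $L_{ij}$ with $j\le r$ and $i\ne j$.

Apply a permutation of $\{1,\dots,r\}$ to $V$, as in §3.1. The old top vector still has weight $\mu$ and is still killed by all $L_{ij}$ with $i>j$. Since $A_1=\dots=A_r$, its eigenvalues are unchanged up to factors in $\mathbb M^\times$. By Lemma 1 and Theorem A(1), the permuted representation is isomorphic to $V$ after a twist.

So the set of weights of $V$ is invariant under these permutations, and $-k\le\eta_i\le0$ for all $i\le r$. The other $\eta_i$ are nonnegative and the sum is zero. Hence $V$ has finitely many weights. ∎

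## 4. The case $n=2$

In this section $N=\infty$ is allowed, except in the proof of Theorem B(2).

The representation $O_1(\alpha,\beta)$ has the basis $v_m=e_{\nu^0+m(\epsilon_2-\epsilon_1)}$, for $0\le m<N$. Write $\doteq$ for equality up to a $z$-independent factor in $\mathbb M^\times$. Lemma 3 gives
$$\begin{aligned}
L_{11}(z)v_m&\doteq\theta(z+\alpha-m\hbar)\,v_m,\\
L_{22}(z)v_m&\doteq\theta(z+\beta+m\hbar)\,v_m,\\
L_{12}(z)v_m&\doteq\theta(z+x_{12}+\alpha-(m+1)\hbar)\,\theta(\alpha-\beta-m\hbar)\,v_{m+1},\\
L_{21}(z)v_m&\doteq\theta(z-x_{12}+\beta+(m-1)\hbar)\,\theta(m\hbar)\,v_{m-1}.
\end{aligned}$$
The $v_m$ with $m<d(\alpha,\beta)$ span a subrepresentation $V'(\alpha,\beta)$. Its operators are defined for every $z$. For $1\le m<d(\alpha,\beta)$, both $L_{21}(z)v_m$ and $L_{12}(z)v_{m-1}$ are nonzero for every $z$.

**Proposition 5.** *Put $d_s=d(\alpha_s,\beta_s)$. If $d(\alpha_s,\beta_t)\ge d_s$ and $d(\alpha_t,\beta_s)\ge d_s$ for all $s<t$, then $V=\bigotimes_{s=1}^kV'(\alpha_s,\beta_s)$ is irreducible.*

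*Proof.* We prove two statements by induction on $k$.

(i) Every weight vector killed by all $L_{21}(z)$ lies in the top.

(ii) Every weight space below the top is spanned by images of the $L_{12}(z)$.

By (i), every nonzero subrepresentation contains the one-dimensional top. By (ii), the top generates $V$. So the two statements imply irreducibility.

The case $k=0$ is trivial. Write $V=V'(\alpha_1,\beta_1)\otimes V''$, and let $w_0$ span the top of $V''$. For $t\ge2$ and $1\le m<d_1$, the hypothesis gives
$$\theta(\alpha_t-\beta_1-(m-1)\hbar)\ne0,\qquad\theta(\beta_t-\alpha_1+(m-1)\hbar)\ne0.\tag{8}$$

*Proof of (i).* Let $\sum_{m\le p}v_m\otimes\xi_m$, with $\xi_p\ne0$, be killed by $L_{21}=L_{21}\otimes L_{11}+L_{22}\otimes L_{21}$. The $v_p$-component gives $L_{21}(z)\xi_p=0$. By induction, $\xi_p\in\mathbb Mw_0$.

If $p\ge1$, the $v_{p-1}$-component gives
$$L_{21}(z)v_p\otimes L_{11}(z)\xi_p+L_{22}(z)v_{p-1}\otimes L_{21}(z)\xi_{p-1}=0.$$
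At $z=-\beta_1-(p-1)\hbar$ the second term vanishes, while the first is nonzero by (8). Hence $p=0$.

*Proof of (ii).* Fix a weight space below the top, and let $I$ be the span of the images of the $L_{12}(z)$ in it. We show by descending induction on $m$ that $I$ contains every vector $v_m\otimes w$ of this weight. We use $L_{12}=L_{11}\otimes L_{12}+L_{12}\otimes L_{22}$.

Suppose $w$ lies below the top of $V''$. Then $w$ is a combination of vectors $L_{12}(z)w'$, and we may take $z$ generic. For such $z$ we have $v_m\otimes L_{12}(z)w'\in I+v_{m+1}\otimes V''$, and the descending induction applies.

Suppose instead $w=w_0$. Then $m\ge1$. Apply $L_{12}(z)$ to $v_{m-1}\otimes w_0$ at $z=-\alpha_1+(m-1)\hbar$. The first term vanishes. By (8), the second is a nonzero multiple of $v_m\otimes w_0$. ∎

**Proof of Theorem B.** The case $k=1$ of Proposition 5 gives $V'(\alpha,\beta)=V(\alpha,\beta)$, which proves part 1.

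The pairing in part 3, taken in the order of removal, satisfies the hypothesis of Proposition 5. Up to a one-dimensional factor, the resulting product has top $(\mu,A)$. So Theorem A(1) gives part 3. These proofs of parts 1 and 3 are also valid for $N=\infty$.

For part 2, suppose first that the inequalities hold. Ordered by increasing $d_s$, the product is irreducible by Proposition 5. In any other order it has the same top and the same finite dimension, so it is again irreducible.

Conversely, suppose $e=d(\alpha_s,\beta_t)<\min(d_s,d_t)$. We claim that
$$d(\alpha_t,\beta_s)\le d_s+d_t-e.$$
If $\max(d_s,d_t)=N$, this holds because $d(\alpha_t,\beta_s)\le N$. Otherwise $d_s$, $d_t$ and $e$ are all less than $N$, and
$$\alpha_t-\beta_s=(\alpha_s-\beta_s)+(\alpha_t-\beta_t)-(\alpha_s-\beta_t)\in(d_s+d_t-e-1)\hbar+\Lambda.$$
This proves the claim. Now
$$e(d_s+d_t-e)=d_sd_t-(d_s-e)(d_t-e)<d_sd_t.$$
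So exchanging $\beta_s$ and $\beta_t$ gives a product with the same top and smaller dimension. The original product is therefore reducible. ∎

## 5. Arbitrary tops

We express weight multiplicities as ranks of a universal matrix, compare these ranks with those of the branches, and build the representation from the matrix.

**Lemma 6.** *Let $U$ be a simple diagonal module and let $\xi$ be very general. Then the matrices $F_i(z;\xi)$ are simultaneously diagonalizable. The branches are the same at all points of $\xi+\hbar\sum_j\mathbb Z\epsilon_j$. If $(\mu,U)$ satisfies (QP), so does each $(\mu,A^a)$.*

*Proof.* Let $Z\subset\mathbb C$ be a countable dense set on which the $F_i$ are defined. Let $B$ be the commutative $\mathbb M$-algebra generated by the $F_i(z)$ with $z\in Z$, and let $J$ be its nilradical.

Conjugation by $T_j$ preserves $B$, hence $J$. So $JU$ is a diagonal submodule. It is proper because $J$ is nilpotent, and therefore $J=0$. Thus each $F_i(z)$ with $z\in Z$ is annihilated by a monic polynomial over $\mathbb M$ with nonzero discriminant.

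At a very general $\xi$, these polynomials and matrices specialize, and the discriminants remain nonzero. The commuting matrices $F_i(z;\xi)$, for $z\in Z$, then have a common eigenbasis. By density, it is an eigenbasis for all $z$. The eigenvalues are meromorphic in $z$ and equal $1$ at $z_0$.

The identity $T_j(x)F_i(z;x+\hbar\epsilon_j)=F_i(z;x)T_j(x)$ gives the second assertion. The identity $\Phi_r=F_rF_{r+1}^{-1}T_rT_{r+1}^{-1}$ gives the third. ∎

### 5.1 The Gram matrix

Fix $\mu$ and a simple diagonal module $U$. For a word $W$ of weight zero, let $\langle W\rangle$ be the operator on $U$ given by the right side of (1). It is defined whether or not $L(\mu,U)$ exists. For any word put $T_W=\prod_tT_{j_t}$ and $\sigma_W=\prod_t\sigma_{j_t}$.

For words $X$ of weight $\mu-\nu$ and $Y$ of weight $\nu-\mu$, define the $\mathbb M$-linear operator
$$G(X,Y)=T_X^{-1}\langle XY\rangle T_Y^{-1}=\sum_s\sigma_X^{-1}(C_{XY,s})\prod_tF_{s_t}(z_t).\tag{9}$$
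Let $G_\nu(U)$ be the block matrix with these blocks. Each word $X$, and each word $Y$, occurs in countably many copies, each copy with its own independent variables. The *rank* is the supremum of the sizes of the minors that are not identically zero. There are only countably many minors.

**Lemma 7.** *If $V=L(\mu,U)$ exists, then $\dim V[\nu]=\operatorname{rank}G_\nu(U)$.*

*Proof.* The block (9) is the composite of the $\mathbb M$-linear maps $YT_Y^{-1}:U\to V[\nu]$ and $T_X^{-1}X:V[\nu]\to U$. Let the words and the numerical values of their variables vary. The images of the first maps span $V[\nu]$, because $U$ generates $V$. The second maps have no common kernel, because every nonzero weight vector generates $V$.

So $G_\nu(U)$ is the product of a matrix of full column rank $\dim V[\nu]$ and a matrix of full row rank $\dim V[\nu]$. ∎

**Lemma 8.** *If $(\mu,U)$ satisfies (QP), and $A^a$ are its branches at a very general point $\xi$, then*
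$$\operatorname{rank}G_\nu(U)\le\sum_a\dim L(\mu,A^a)[\nu]\qquad\text{for all }\nu.$$
*Equality holds if $N=\infty$.*

*Proof.* The representations $L(\mu,A^a)$ exist by Lemma 6 and Proposition 4. Let $\Omega=\xi+\hbar\sum_j\mathbb Z\epsilon_j$. Since $\xi$ is very general, we may assume the following for every $\zeta\in\Omega$:

- the $F_i$ can be restricted to $x=\zeta$;
- none of the countably many denominators $\theta(x_{ij}+c)$ occurring in (9) vanishes at $\zeta$;
- no nonzero minor of any $G_\nu(U)$ vanishes identically at $x=\zeta$.

Diagonalizing the $F_i(z;\zeta)$ in (9) gives
$$\operatorname{rank}G_\nu(U)=\sum_a\operatorname{rank}\big(G_\nu(A^a)|_{x=\zeta}\big)\qquad(\zeta\in\Omega).\tag{10}$$
Specialization cannot increase rank, so Lemma 7 gives the inequality.

Now let $N=\infty$. For each $a$, choose a nonzero minor of $G_\nu(A^a)$ of maximal size, and let $\Delta$ be their product. Fix the spectral variables so that $\Delta(x)\not\equiv0$. By (10), it suffices to find $\zeta\in\Omega$ with $\Delta(\zeta)\ne0$.

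We have $\chi_m(XY)=\chi_m(X)\chi_m(Y)$. By Lemma 2(b), translating $x$ by an element of $\Lambda\epsilon_m$ therefore rescales the rows and columns of $G_\nu(A^a)$, and multiplies $\Delta$ by a nonzero constant.

By Lemma 2(a), $\Delta=\Delta_1/\Delta_2$, where $\Delta_1$ is entire and $\Delta_2$ is a product of factors $\theta(x_{ij}+c)$ with no zero on $\Omega$. So the zero set of $\Delta_1$ is invariant under each $\Lambda\epsilon_m$.

An entire function of one variable is zero if its zero set is $\Lambda$-invariant and contains a coset of $\hbar\mathbb Z$, because these zeros accumulate when $N=\infty$. If $\Delta_1$ vanished on $\Omega$, applying this to $x_1,\dots,x_n$ in turn would give $\Delta_1\equiv0$, a contradiction. ∎

### 5.2 Building the representation

**Lemma 9.** *Suppose $\sum_sD_s(z;x)\prod_{t=1}^kA_{s_t}(z_t)=0$ for every scalar $A$ such that $(\mu,A)$ satisfies (QP). Then all the meromorphic functions $D_s$ vanish.*

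*Proof.* Fix generic numbers $z_1,\dots,z_k$ and an index sequence $s$. Lift $\mu$ to $\mathbb C^n$, and take $A_i(z)=\theta(z+\gamma+\hbar\mu_i)E_i(z)$, with $\gamma$ generic and $E_i$ nonzero elliptic functions. These satisfy (QP).

Elliptic functions take arbitrary prescribed values at finitely many incongruent points. So we can arrange $A_i(z_t)=\delta_{i,s_t}$, which gives $D_s(z;x)=0$. ∎

In particular, the $C_{W,s}$ are unique. More generally, consider a linear relation with meromorphic coefficients among operators $\langle W\rangle$, for words with the same set of variables. If it holds on the top of every $L(\mu,A)$, then it holds coefficientwise in (1), and hence on $U$.

**Proposition 10.** *If $(\mu,U)$ satisfies (QP), then $L(\mu,U)$ exists.*

*Proof.* Call a numerical tuple *regular* if its entries are incongruent modulo $\Lambda$ and the $K_i$ are defined at each entry. By Lemma 2(a), any subset of the variables of $\langle W\rangle$ can be specialized to a regular tuple.

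Let $Y$ be a word of weight $\nu-\mu$, let $w$ be a regular tuple, and let $v\in U$. Define the family
$$[Y(w)v]=\big(T_X^{-1}\langle X(z)Y(w)\rangle v\big)_X,$$
indexed by the words $X$ of weight $\mu-\nu$. Each component is a vector of meromorphic functions of $(z,x)$. Let $V[\nu]$ be the $\mathbb M$-span of these families, and put $V=\bigoplus_\nu V[\nu]$.

*Dimension.* The space $V[\nu]$ is spanned by columns of $G_\nu(U)$ with their column variables specialized. Consider the functionals that evaluate one coordinate of one component at a generic numerical $z$. They separate the points of any finite-dimensional subspace.

So for $d$ linearly independent columns, there are $d$ such functionals with nonzero determinant. This determinant is a specialization of a minor of $G_\nu(U)$. Hence $\dim V[\nu]\le\operatorname{rank}G_\nu(U)$. By Lemma 8, the weight spaces are finite-dimensional, the weights lie in $\mu-Q_+$, and $\dim V[\mu]\le\dim U$.

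*Operators.* For $f\in V[\nu]$ and generic $t$ define
$$(L_{ij}(t)f)_X(z)=T_j\,f_{XL_{ij}}(z,t).$$
This map is $\sigma_j$-semilinear, and it sends $[Y(w)v]$ to $[L_{ij}(t)Y(w)v]$. It therefore maps $V[\nu]$ into $V[\nu+\epsilon_j-\epsilon_i]$.

Choose bases of these two spaces consisting of families $[Y(w)v]$. Coordinates in the target are $\mathbb M$-combinations of finitely many evaluation functionals, which we take at tuples $z$ generic with respect to both bases. Each expression $T_X^{-1}\langle X(z)L_{ij}(t)Y(w)\rangle v$ is meromorphic in $(t,x)$. So the matrix of $L_{ij}(t)$ is meromorphic.

*Relations.* Write an instance of (R) on $V[\nu]$ as $\sum_m\kappa_mW_m=0$, with words $W_m$ of length two. The $X$-component of $\sum_m\kappa_mW_m[Yv]$ is
$$T_X^{-1}\sum_m\sigma_X(\kappa_m)\langle XW_mY\rangle v.$$
The sum vanishes on the top of every $L(\mu,A)$, since (R) holds there. By Lemma 9, it vanishes on $U$. So $V$ is a representation.

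*Top.* Taking the component at the empty word gives an $\mathbb M$-linear map $V[\mu]\to U$ with $[v]\mapsto v$. It is surjective, hence bijective by the dimension bound. It sends $L_{ii}(t)[v]$ to $K_i(t)v$. So $V$ has top $(\mu,U)$, and $L(\mu,U)$ is a subquotient of $V$. ∎

### 5.3 End of the proof of Theorem A

Part 2 follows from §2 and Proposition 10.

If $N<\infty$, each $L(\mu,A^a)$ is finite-dimensional by Proposition 4. Lemmas 7 and 8 then show that $L(\mu,U)$ is finite-dimensional. This is part 3.

If $N=\infty$, Lemmas 7 and 8 give the dimension formula in part 4. It reduces the criterion to scalar tops, for which Proposition 4 shows that (D) is sufficient.

For necessity, let $L(\mu,A)$ be finite-dimensional and fix $r$. On words involving only the indices $r$ and $r+1$, the rewriting in Lemma 2 is the same as for $n=2$. So the Gram matrices of the $n=2$ top $(\mu_{r,r+1};A_r,A_{r+1})$ are submatrices of the $G_\nu(A)$. By Lemma 7, the corresponding $n=2$ representation is finite-dimensional.

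In its factorization from §4, every $d(\alpha_s,\beta_s)$ is therefore finite. Since $N=\infty$, this means $\alpha_s-\beta_s\in\mathbb Z_{\ge0}\hbar+\Lambda$. By §3.3, this is (D). ∎

## 6. The new representations

**The Drinfeld criterion fails at every torsion point.** Let $n=2$, $N<\infty$ and $\alpha-\beta\notin\mathbb Z\hbar+\Lambda$. Then $V(\alpha,\beta)$ has dimension $N$. The divisor of any $P(z+\hbar)/P(z)$ has degree zero on each $\hbar$-orbit in $\mathbb C/\Lambda$. The divisor of $\theta(z+\alpha)/\theta(z+\beta)$ does not, so (D) fails.

Requiring integral weights does not restore the criterion. Take $\alpha+\alpha'=\beta+\beta'$, with the parameters otherwise generic. By Theorem B, $V(\alpha,\beta)\otimes V(\alpha',\beta')$ is irreducible of dimension $N^2$ with top weight $0$, and it violates (D).

**Tops of every dimension occur, for every $n$ and $\hbar$.** Let $\rho\ge1$, and let $S(x)$ be the companion matrix of $t^\rho-(e^{2\pi\mathbf ix_{12}/\hbar}-1)$. This polynomial is irreducible over $\mathbb M$, by Eisenstein's criterion along $x_{12}=0$. The matrix $S$ is fixed by every $\sigma_j$. On $U=\mathbb M^\rho$ put
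$$K_1(z)=\theta(z+\hbar+S)\sigma_1,\qquad K_i(z)=\theta(z+S)\sigma_i\quad(i\ge2).$$

The operator $F_2(z)$ commutes with $S$, so it lies in the field $\mathbb M[S]$. For generic $z$ it has $\rho$ distinct eigenvalues, so it generates this field. Hence $U$ is simple.

The pair $(\epsilon_1,U)$ satisfies (QP). Each branch satisfies (D), with $P_1=\theta(z+s)$ for an eigenvalue $s$ of $S(\xi)$, and $P_r=1$ for $r>1$. So $L(\epsilon_1,U)$ is finite-dimensional and irreducible, with a top of dimension $\rho$.

For $\rho\ge2$ it has no highest weight vector, even if $x$-dependent eigenvalues are allowed. By Lemma 1, such a vector would span an invariant line in $U$.

**The simple diagonal modules for $n=2$.** Let $\mathbb K\subset\mathbb M$ be the field of $\hbar$-periodic functions of $x_{12}$. Praagman's theorem [P] states that a linear difference system in one variable, with an invertible meromorphic coefficient matrix, has a meromorphic fundamental solution.

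Apply it to $T_2$. The vectors fixed by $T_2$ form a $\mathbb K$-space $U_0$ with $U=\mathbb M\otimes_{\mathbb K}U_0$, and the same holds for every submodule. The $K_i(z)$ act on $U_0$ by commuting $\mathbb K$-linear maps. Hence $U$ is simple exactly when these maps generate a field over which $U_0$ is one-dimensional.

The simple diagonal modules are therefore
$$U=\mathbb M\otimes_{\mathbb K}\mathbb K',\qquad K_i(z)=\sigma_i\otimes A_i(z).$$
Here $\mathbb K'/\mathbb K$ is a finite field extension. The functions $A_1,A_2$ are nonzero and $\mathbb K'$-valued, with coordinates meromorphic in $(z,x)$. Their values generate $\mathbb K'$ over $\mathbb K$, and $A_2(z_0)=1$ for some $z_0$.
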